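\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\diam}{diam}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{Conformal type of constant mean curvature surfaces in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $E$ be a closed subset of the unit circle. Choi and Treibergs constructed entire spacelike surfaces of constant mean curvature in $\R^{2,1}$ with lightlike set $E$, and found the conformal type when $E$ is finite or contains an arc. We solve the type problem for every $E$ and all Lipschitz asymptotic data: the surface is parabolic exactly when an explicit variational capacity of $E$ vanishes. We also decide the type of every symmetric Cantor set, and show that a closed set lies in a parabolic set if and only if it has logarithmic capacity zero. The type is not monotone in $E$, and a single convergent sequence can be hyperbolic.
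\end{abstract}

\section{Introduction}

Let $\R^{2,1}$ be Minkowski space with the metric $|dx|^2 - dt^2$, $x \in \R^2$. An {\em entire spacelike surface} is the graph $t = u(x)$ of a smooth function on $\R^2$ with $|\nabla u| < 1$. It has mean curvature 1 if
\begin{equation}
\label{eq:cmc}
\operatorname{div} \frac{\nabla u}{\sqrt{1-|\nabla u|^2}} = 2.
\end{equation}
With its induced metric, such a surface is conformally equivalent to the plane $\C$ or to the unit disk $\D$. It is called {\em parabolic} or {\em hyperbolic} accordingly. The aim of this paper is to read off the type from the behaviour of $u$ at infinity.

\subsection{Two motivating examples}

The simplest solutions of (\ref{eq:cmc}) are
$$
u(x) = \sqrt{1+|x|^2} \qquad \text{and} \qquad u(x) = \sqrt{1/4 + x_1^2}.
$$
The first is the hyperboloid, an isometric copy of the hyperbolic plane $\Hy$. It is asymptotic to the light cone in every direction $\xi$ of the unit circle $\T$. The second is the trough. It is flat, hence parabolic, and is asymptotic to the light cone only in the directions $\xi = \pm 1$. This suggests that the type is decided by the size of the set of lightlike directions. We will see that this is correct for sets of positive logarithmic capacity and for symmetric Cantor sets, but not in general.

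\subsection{Surfaces with a prescribed lightlike set}

Throughout, $E \subset \T$ is a closed set with at least two points. The components of $\T \setminus E$ are its {\em gaps}, and $E'$ is the set of its accumulation points.

\begin{theoremA}
For any continuous $\varphi : E \to \R$, there is a unique entire spacelike solution of (\ref{eq:cmc}) with
\begin{equation}
\label{eq:data}
\lim_{r \to \infty} \bigl( r - u(r\xi) \bigr) = \begin{cases} \varphi(\xi), & \xi \in E, \\ +\infty, & \xi \in \T \setminus E. \end{cases}
\end{equation}
Its graph $\Sigma_{E,\varphi}$ is convex, and the induced metric is complete.
\end{theoremA}

Existence is due to Choi and Treibergs \cite[Theorem 6.2]{CT}. Uniqueness, and the above form of the asymptotic condition, are due to Bonsante, Seppi and Smillie \cite{BSS}. For completeness and convexity, see \cite{CY, treibergs}. The set $E$ is called the {\em lightlike set} of the surface.

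\paragraph*{The type problem.} When $E$ has at least three points, the Gauss map of $\Sigma_{E,\varphi}$ is a harmonic diffeomorphism onto the interior of the convex hull of $E$ in $\Hy$ \cite{CT}. To know whether this is a harmonic map of the plane or of the disk, one needs the type of the surface. Choi and Treibergs treated the two extreme cases: they obtained parabolic surfaces for finite sets, and hyperbolic surfaces for sets with non-empty interior. The finite case was later shown to correspond to polynomial Hopf differentials \cite{HTTW}. The parametrizations of Wan \cite{wan} and Wan and Au \cite{wan-au} start from a quadratic differential on $\D$ or $\C$, and so take the type as given. To our knowledge, no criterion was available between the two extremes, even for $\varphi = 0$.

\subsection{A criterion on the circle}

A gap $J$ with endpoints $a, b$ carries the coordinate
$$
s_J(\zeta) = \log \biggl| \frac{\zeta-a}{\zeta-b} \biggr|,
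$$
which maps $J$ onto $\R$. Let $f$ be a real Lipschitz function on $\T$ that vanishes near $E$. We write $f^J = f \circ s_J^{-1}$ and set
$$
\E_0(f) = \frac{1}{2\pi} \iint_{\T^2} \frac{|f(\zeta)-f(\eta)|^2}{|\zeta-\eta|^2} |d\zeta| |d\eta|,
\qquad
\E_J(f) = \frac{1}{2\pi} \iint_{\R^2} \frac{|f^J(s)-f^J(t)|^2}{(s-t)^2} \, ds\, dt.
$$
Call $f$ {\em admissible} if, in addition, its mean value on $\T$ is 1. We define
\begin{equation}
\label{eq:kappa}
\E(f) = \E_0(f) + \sum_{J} \E_J(f), \qquad \kappa(E) = \inf_{f \text{ admissible}} \E(f),
\end{equation}
with the convention that $\kappa(\T) = \infty$.

\begin{theorem}
\label{main-thm}
Suppose $\varphi: E \to \R$ is Lipschitz. Then $\Sigma_{E,\varphi}$ is parabolic if and only if $\kappa(E) = 0$.
\end{theorem}

Since the answer does not involve $\varphi$, we may call the set $E$ itself {\em parabolic} or {\em hyperbolic}. Without the sum over the gaps, (\ref{eq:kappa}) would detect sets of logarithmic capacity zero. The results below describe what the sum adds.

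\begin{remark}
We do not treat data which are merely continuous or semicontinuous. Some hypothesis is needed: the harmonic diffeomorphism $\C \to \Hy$ of Collin and Rosenberg \cite{CR} is the Gauss map of a parabolic entire solution of (\ref{eq:cmc}), which has the same Gauss image as the hyperboloid.
\end{remark}

\subsection{Cantor sets}

Let $\ell_0 < 1/e$ and $0 < \ell_{n+1} < \ell_n/2$. Start with a closed arc of length $\ell_0$. Remove an open middle arc from each of the $2^n$ arcs of generation $n$, leaving two arcs of length $\ell_{n+1}$. The limit set is a {\em symmetric Cantor set}.

\begin{theorem}
\label{cantor-thm}
A symmetric Cantor set is hyperbolic if and only if
\begin{equation}
\label{eq:cantor}
\sum_{n=0}^\infty 2^{-n} \log\log \frac{1}{\ell_n} < \infty.
\end{equation}
\end{theorem}

Positive logarithmic capacity corresponds to the same series with one logarithm \cite{nevanlinna-book}. Thus $\ell_n = \exp(-3^{n+1})$ gives a hyperbolic set of logarithmic capacity zero, while $\ell_n = \exp(-e^{2^n})$ gives a parabolic Cantor set.

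\subsection{The effect of isolated points}

One might expect from Theorem \ref{cantor-thm} that the type is governed by the capacity associated with the kernel $\log\log$. In fact, once the logarithmic capacity vanishes, the type of an infinite set can be changed at will by adding isolated points.

\begin{theorem}
\label{parabolic-thm}
A set of positive logarithmic capacity is hyperbolic. Conversely, any closed set $F \subset \T$ of logarithmic capacity zero lies in a parabolic set $E$ with $E' = F'$.
\end{theorem}

\begin{theorem}
\label{hyperbolic-thm}
Any infinite closed set $F \subset \T$ lies in a hyperbolic set $E$ with $E' = F'$. There is a hyperbolic set which consists of a monotone sequence and its limit.
\end{theorem}

These theorems say precisely how much the accumulation points know about the type:

\begin{corollary}
\label{derived-cor}
Any non-empty closed set $K \subset \T$ is the set of accumulation points of a hyperbolic set. It is the set of accumulation points of a parabolic set if and only if it has logarithmic capacity zero. There are sets $E_1 \subset E_2 \subset \dots$, with one and the same accumulation point and no others, which are alternately parabolic and hyperbolic.
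\end{corollary}

\begin{proof}
By adding a convergent sequence next to each isolated point of $K$, we find a closed set $F$ with $F' = K$ and $F \setminus K$ countable. The sets $F$ and $K$ have the same logarithmic capacity, so the first two assertions follow from Theorems \ref{parabolic-thm} and \ref{hyperbolic-thm}. For the last one, apply these theorems in turn, starting from a convergent sequence.
\end{proof}

In particular, no set function which is monotone under inclusion can take the place of $\kappa$ in Theorem \ref{main-thm}.

\subsection{Logarithmic ends}

Let $M_E$ be the surface obtained by gluing a Euclidean half-plane to each side of the hyperbolic convex hull of $E$. All our proofs pass through the following comparison:

\begin{theorem}
\label{model-thm}
If $\varphi$ is Lipschitz, then $\Sigma_{E,\varphi}$ is bi-Lipschitz homeomorphic to $M_E$.
\end{theorem}

For $\varphi = 0$, the surface $M_E$ is a level set of the cosmological time, as described by Mess \cite{mess} and Benedetti and Bonsante \cite{BB}. Comparisons between such level sets and constant mean curvature surfaces appear in \cite{ABBZ, belraouti} for spatially compact spacetimes, and as barriers in \cite{BSS}. Our proof is in the same spirit.

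Conformally, $M_E$ is the unit disk with a logarithmic end attached along each gap. This places us in the classical type problem for surfaces spread over the sphere, see \cite{nevanlinna-book, volkovyskii, doyle}. The idea that an irregular sewing can make a surface hyperbolic goes back to Volkovyskii \cite{volkovyskii}. Here, the irregularity comes from the density of the points of $E$. One extension lemma (Lemma \ref{extension}) yields both the parabolic and the hyperbolic examples.

\section{Background on conformal type}

We write $D(w; A) = \int_A |\nabla w|^2$ for the Dirichlet integral, and omit $A$ when it is the whole surface. It is conformally invariant and changes by a bounded factor under bi-Lipschitz maps. The following standard test shows that bi-Lipschitz maps preserve the type:

\begin{lemma}
\label{type-test}
Let $M$ be a non-compact simply connected Riemann surface.

{\em (a)} If $M$ is parabolic, then for any compact set $A$, there are smooth compactly supported functions $w: M \to [0,1]$ with $w = 1$ on $A$ and $D(w)$ arbitrarily small.

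{\em (b)} Suppose that for some closed disk $A \subset M$, there are continuous compactly supported functions $w \in W^{1,2}(M)$ with $w \ge 1$ on $A$ and $D(w)$ arbitrarily small. Then $M$ is parabolic.
\end{lemma}

By Douglas' formula \cite{ahlfors}, $\E_0(f)$ and $\E_J(f)$ are the Dirichlet integrals of the harmonic extensions of $f$ to the disk and of $f^J$ to the half-plane. These extensions minimize the Dirichlet integral for the given boundary values. In terms of Fourier series and integrals,
\begin{equation}
\label{eq:fourier}
\E_0(f) = 2\pi \sum_{k \in \mathbb{Z}} |k| \, |\hat f(k)|^2, \qquad \E_J(f) = \frac{1}{2\pi} \int_\R |\omega| \, \bigl| \widehat{f^J}(\omega) \bigr|^2 d\omega.
\end{equation}

We need two classical facts about a compact set $K \subset \T$. If $K$ has positive logarithmic capacity, it carries a probability measure $\mu$ with $\sum_{k \ne 0} |\hat\mu(k)|^2/|k| < \infty$. If $K$ has logarithmic capacity zero, then for any open set $O \supset K$ in the plane, there are functions $\psi \in C_c^\infty(O)$ with $0 \le \psi \le 1$, $\psi = 1$ near $K$ and $D(\psi)$ arbitrarily small.

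\section{The model surface}

We identify $\Hy$ with the Poincar\'e disk and write $d$ for the hyperbolic distance. For an open arc $J \subset \T$ with distinct endpoints, let $\gamma_J$ be the geodesic joining the endpoints and $\Pi_J$ be the open hyperbolic half-plane between $\gamma_J$ and $J$. The convex hull $C_E$ is the complement of the half-planes $\Pi_J$ over the gaps of $E$.

The formula for $s_J$ defines an arclength parameter on $\gamma_J$, which vanishes at the point closest to the origin. By hyperbolic trigonometry,
\begin{equation}
\label{eq:trig}
\cosh d(0, \gamma_J(s)) = \frac{\cosh s}{\sin (|J|/2)}.
\end{equation}
Since $(1-|z|^2)/2 = (1+\cosh d(0,z))^{-1}$, the Euclidean speed satisfies
\begin{equation}
\label{eq:speed}
|\gamma_J'(s)| \le |J| \, e^{-|s|}.
\end{equation}

For each gap $J$, take a flat half-plane $H_J = \{(s,y) : s \in \R, \, y \ge 0\}$ and glue $(s,0)$ to $\gamma_J(s)$. By (\ref{eq:trig}), a compact subset of $C_E$ meets only finitely many $\gamma_J$. The resulting space $M_E$ is therefore a topological plane with a continuous, piecewise smooth metric.

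Let $N: M_E \to C_E$ be the retraction given by $N(s,y) = \gamma_J(s)$ on $H_J$, and set $y = 0$ on $C_E$. The function
$$
\rho = 1 + d(0, N) + y
$$
is proper and has $|\nabla \rho| \le 2$, so $M_E$ is complete. On $H_J$, we have $\rho \ge 1 + |s| + y$ by (\ref{eq:trig}), whence
\begin{equation}
\label{eq:face-area}
\area \bigl( H_J \cap \{\rho \le R\} \bigr) \le R^2.
\end{equation}

\begin{lemma}
\label{conformal-model}
The surface $M_E$ is conformally equivalent to $\overline{\D} \setminus E$ with a closed half-plane attached along each gap $J$, where $\zeta \in J$ is glued to the boundary point $s_J(\zeta)$.
\end{lemma}

\begin{proof}
Let $T_J$ be the M\"obius transformation which takes $\D$ to the upper half-plane and $J$ to $(0,\infty)$, normalized so that $\log |T_J| = s_J$. (Exchanging the endpoints of $J$ only changes the sign of $s_J$.) It takes $\Pi_J$ to the first quadrant. The map
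$$
(s,y) \mapsto T_J^{-1} \bigl( e^{s + i(\pi/2 - y)} \bigr)
$$
preserves angles, agrees with the gluing on $\{y=0\}$, and sends the strip $\{0 < y \le \pi/2\}$ onto $\Pi_J \cup J$. Together with the inclusion $C_E \subset \D$, these maps provide conformal charts on $M_E$ and identify $\{y \le \pi/2\}$ with $\overline{\D} \setminus E$. What is left of $H_J$ is the half-plane $\{y \ge \pi/2\}$.
\end{proof}

\section{Comparison with the model}

In this section, we prove Theorem \ref{model-thm}. We now view $\Hy$ as the hyperboloid of future unit timelike vectors, so that its tangent plane at $N$ is $N^\perp$. A point $\xi \in \T$ corresponds to the null vector $\hat\xi = (\xi, 1)$, and each point of $C_E$ is a non-negative combination of vectors $\hat \xi$ with $\xi \in E$.

Write $\Sigma = \Sigma_{E,\varphi}$ and let $\nu$ be its future unit normal. As $\Sigma$ is convex and has mean curvature 1, its principal curvatures lie in $[0,2]$. Set
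$$
\mathcal R = \bigl\{ q \in \R^{2,1} : \ip{q}{\hat\xi} \le \varphi(\xi) \text{ for all } \xi \in E \bigr\}.
$$
Letting $r \to \infty$ in $x \cdot \xi - u(x) \le x \cdot \xi + |r\xi - x| - u(r\xi)$, we see that $\Sigma \subset \mathcal R$.

\subsection{Two barriers}

\begin{lemma}
\label{barriers}
Let $q \in \Sigma$ and $\nu = \nu(q)$.

{\em (a)} For any $p \in \mathcal R$, we have $\ip{p + \nu - q}{\nu} \le 0$.

{\em (b)} The point $q - \nu/2$ belongs to $\mathcal R$.
\end{lemma}

\begin{proof}
(a) By continuity, we may raise $p = (x_0,t_0)$ slightly and assume that $x_0 \cdot \xi - t_0 < \varphi(\xi)$ on $E$. The hyperboloid $p + \Hy$ is the graph of a solution $v$ of (\ref{eq:cmc}), and $r - v(r\xi) \to x_0 \cdot \xi - t_0$ uniformly in $\xi$. The continuous functions $r - u(r\xi)$ increase with $r$ to the limit (\ref{eq:data}), which is strictly larger at each $\xi \in \T$. By compactness, $u < v$ on all large circles, so $u \le v$ by the comparison principle. Thus $p + \nu$ lies on or above $\Sigma$. By convexity, it lies on or above the tangent plane at $q$.

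(b) Fix $\xi \in E$ and consider the functions
$$
\ell = \varphi(\xi) - \ip{q}{\hat\xi} \ge 0, \qquad m = -\ip{\nu}{\hat\xi} > 0
$$
on $\Sigma$. Since $\hat\xi$ is null, its tangential part has length $m$. Hence $|\nabla \ell| = m$ and $|\nabla m| \le 2m$. By completeness, we may follow the unit vector field $-\nabla \ell / m$ from $q$ for all time. At time $t$, we have $m \ge m(q) e^{-2t}$, so $\ell$ drops by at least $m(q)/2$ in total. Therefore, $\ell(q) \ge m(q)/2$, which is the assertion.
\end{proof}

\subsection{A family of timelike lines}

The next lemma, proved in Appendix \ref{sec:lipschitz}, is the only place where we use the Lipschitz condition. For $\varphi = 0$, one may take $X = 0$ and $A = 0$.

\begin{lemma}
\label{field}
There is a constant $A \ge 0$ and a smooth map $X : \Hy \to \R^{2,1}$ such that for each $N \in \Hy$, the differential $dX_N$ maps $N^\perp$ to itself with norm at most $A$, and
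\begin{equation}
\label{eq:field}
\bigl| \ip{X(N)}{\hat\xi} - \varphi(\xi) \bigr| \le -A \ip{N}{\hat\xi}, \qquad \xi \in E.
\end{equation}
\end{lemma}

For a gap $J$, let $n_J$ be the unit normal of $\gamma_J$ which points into $\Pi_J$. It is a constant spacelike vector with $\ip{n_J}{\hat\xi} \le 0$ for $\xi \in E$. Define $Q : M_E \to \R^{2,1}$ by $Q = X(N)$ on $C_E$ and $Q = X(N) + y \, n_J$ on $H_J$. We claim that at each point of $M_E$,
\begin{equation}
\label{eq:two-sides}
Q + AN \in \mathcal R, \qquad \ip{p - Q}{N} \le A \quad \text{for all } p \in \mathcal R.
\end{equation}
The first statement is immediate from (\ref{eq:field}). For the second, (\ref{eq:field}) gives $\ip{p - X(N) + AN}{\hat\xi} \le 0$ for $\xi \in E$. Taking a non-negative combination, we may replace $\hat \xi$ by $N$. It remains to note that $\ip{n_J}{N} = 0$ on $H_J$.

\begin{proof}[Proof of Theorem \ref{model-thm}]
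{\em Step 1.} Set $T = 2A+1$ and form the parallel surface $S = \{q + T\nu(q) : q \in \Sigma\}$. It is spacelike, has normal $\nu(q)$ at $q + T\nu(q)$, and its metric lies between 1 and $(1+2T)^2$ times that of $\Sigma$. In particular, it is complete. The vertical projection $S \to \R^2$ is a local diffeomorphism which does not decrease lengths, so $S$ is an entire graph. It is enough to compare $M_E$ with $S$.

Any timelike line meets $S$ exactly once, and does so transversally. Hence there is a continuous, piecewise smooth function $\tau$ on $M_E$ such that
$$
\sigma := Q + \tau N = q + T\nu \in S.
$$

\medskip

{\em Step 2.} Let $c = -\ip{N}{\nu} \ge 1$. Apply Lemma \ref{barriers}(a) to the point $Q + AN$, and the second part of (\ref{eq:two-sides}) to the point $q - \nu/2$. As $q - Q = \tau N - T\nu$, we obtain
$$
(\tau - A)\, c \le T+1, \qquad \tau \ge (T + 1/2)\, c - A.
$$
Consequently,
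\begin{equation}
\label{eq:bounds}
A + 1 \le \tau \le T + A + 1, \qquad 1 \le c \le T+1.
\end{equation}

\medskip

{\em Step 3.} We identify the tangent planes of $M_E$ with the planes $N^\perp$. On $C_E$ this is tautological, while on $H_J$, we send $\partial_s$ to the unit tangent $e$ of $\gamma_J$ and $\partial_y$ to $n_J$. This identification is isometric and continuous across the seams $\gamma_J$. For a tangent vector $Z$, write
$$
d\sigma(Z) = aN + LZ, \qquad LZ \in N^\perp.
$$
On $C_E$, we have $L = \tau + dX$. On $H_J$, we have $Le = \tau e + dX(e)$ and $Ln_J = n_J$. In both cases, (\ref{eq:bounds}) shows that $\det L \ge 1$ and that $\|L\|$ is bounded in terms of $A$. Thus $|LZ| \asymp |Z|$.

Decompose $\nu = cN + W$, where $W \perp N$ and $|W|^2 = c^2-1$. Since $d\sigma(Z)$ is orthogonal to $\nu$, we have $ac = \ip{LZ}{W}$, so that $a^2 \le (1-c^{-2}) |LZ|^2$. It follows that
$$
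c^{-2} |LZ|^2 \, \le \, \ip{d\sigma(Z)}{d\sigma(Z)} \, \le \, |LZ|^2.
$$
Therefore, $\sigma$ changes lengths by a bounded factor.

\medskip

{\em Step 4.} As $\det L > 0$, the Jacobian of $\sigma$ has the same sign on both sides of each seam. Hence $\sigma$ is a local homeomorphism. By Step 3 and the completeness of $M_E$, it has the path lifting property, so it is a covering map. Since $S$ is simply connected, $\sigma$ is a bi-Lipschitz homeomorphism.
\end{proof}

From now on, we only need to study the type of $M_E$.

\section{A capacity on the circle}

\begin{proof}[Proof of Theorem \ref{main-thm}]
If $E = \T$, then $M_E = \Hy$ and $\kappa(E) = \infty$. Assume that $E \ne \T$ and view $M_E$ as in Lemma \ref{conformal-model}.

Suppose $M_E$ is parabolic. Fix a closed arc $I$ inside a gap and take $w$ from Lemma \ref{type-test}(a), with $w = 1$ on $I$. The restriction $f$ of $w$ to $\T \setminus E$ has compact support, so it extends by zero to a Lipschitz function on $\T$. Its mean is at least $|I|/2\pi$, and $\E(f) \le D(w)$ by the minimizing property of harmonic extensions. Dividing $f$ by its mean, we see that $\kappa(E) = 0$.

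Conversely, let $f$ be admissible. Extend it harmonically to the disk and to each half-plane. We obtain a continuous function $w \in W^{1,2}_{\rm loc}(M_E)$ with $D(w) = \E(f)$ and $w(0) = 1$. It vanishes on all but finitely many half-planes and tends to 0 at infinity in $M_E$. If $\E(f)$ is small, then $w \ge 3/4$ on $\{|z| \le 1/2\}$. Thus, if $\kappa(E) = 0$, Lemma \ref{type-test}(b) applies to the functions $4(w - 1/2)^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parabolic-thm}: Positive capacity]
Let $\mu$ be a probability measure on $E$ with $\sum_{k \ne 0} |\hat\mu(k)|^2/|k| < \infty$. For admissible $f$, we have $\hat f(0) = 1$ and $\int f \, d\mu = 0$. By (\ref{eq:fourier}),
$$
1 \, = \, \biggl| \sum_{k \ne 0} \hat f(k) \overline{\hat \mu(k)} \biggr|^2 \, \le \, \frac{\E_0(f)}{2\pi} \sum_{k \ne 0} \frac{|\hat\mu(k)|^2}{|k|}.
$$
Hence $\kappa(E) > 0$.
\end{proof}

\section{Cantor sets}

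\subsection{A covering condition}

The following lemma is an instance of the classical area growth test for parabolicity, see \cite{CY75}.

\begin{lemma}
\label{covering}
Let $n(R)$ be the least number of closed arcs of length $e^{-R}$ needed to cover $E$. If
$$
\int_1^\infty \frac{dR}{R \, n(R)} = \infty,
$$
then $E$ is parabolic. In particular, finite sets are parabolic.
\end{lemma}

\begin{proof}
{\em Step 1.} We show that $\area \{\rho \le R\} \lesssim R^2 n(R)$ for $R \ge 1$. If $H_J$ meets $\{\rho \le R\}$, then $|J| \ge 2e^{-R}$ by (\ref{eq:trig}). An arc of length $e^{-R}$ contains the initial point of at most one such gap. By (\ref{eq:face-area}), the half-planes contribute at most $R^2 n(R)$.

Next, let $z \in C_E$ and $t = d(0,z) > 0$. Suppose that an open arc $I$, centered at $z/|z|$ and of length at most $\pi$, misses $E$. Then $z \notin \Pi_I$, so that $\sin(|I|/2) \le 1/\cosh t$ by (\ref{eq:trig}). It follows that $z/|z|$ lies within $\pi e^{-t}$ of $E$. Hence $C_E$ meets the hyperbolic circle of radius $t$ in length $\lesssim n(t)$, and contributes $\lesssim R \, n(R)$ to the area.

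\medskip

{\em Step 2.} Let $w_k$ be 1 for $\rho \le 2^{k-1}$, 0 for $\rho \ge 2^k$, and affine in $\rho$ in between. By Step 1, $D(w_k) \lesssim n(2^k)$. Fix $k_0$ so that $\{\rho \le 2^{k_0-1}\}$ contains a disk, and set
$$
w = \frac{1}{S} \sum_{k=k_0}^{k_1} \frac{w_k}{n(2^k)}, \qquad S = \sum_{k=k_0}^{k_1} \frac{1}{n(2^k)}.
$$
The gradients of the $w_k$ live on disjoint sets, so $D(w) \lesssim 1/S$. By assumption, $S \to \infty$ as $k_1 \to \infty$, and Lemma \ref{type-test}(b) applies.
\end{proof}

For a symmetric Cantor set, we write $r_n = \log (1/\ell_n)$ and $L_n = r_{n+1} - r_n$.

\begin{proof}[Proof of Theorem \ref{cantor-thm}: Parabolic case]
Since $n(R) \le 2^{k+1}$ for $R \le r_{k+1}$,
$$
\int_{r_0}^\infty \frac{dR}{R \, n(R)} \, \ge \, \frac12 \sum_{k=0}^\infty 2^{-k} (\log r_{k+1} - \log r_k) \, = \, \frac12 \sum_{k=0}^\infty 2^{-k} \log r_k - \log r_0.
$$
If (\ref{eq:cantor}) fails, then $E$ is parabolic by Lemma \ref{covering}.
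\end{proof}

\subsection{Averages along the tree}

Let $\mathcal I_n$ be the collection of arcs of generation $n$. For $I \in \mathcal I_{n+1}$, let $I^* \in \mathcal I_n$ be its parent. We denote the average of $f$ over a set $A \subset \T$ by $f_A$.

\begin{lemma}
\label{tree}
For any admissible function $f$,
$$
\sum_{n=0}^\infty \, \sum_{I \in \mathcal I_{n+1}} \frac{|f_{I^*} - f_I|^2}{\log(2+L_n)} \, \lesssim \, \E(f).
$$
\end{lemma}

\begin{proof}
Let $\mu_f$ be the measure on $\T^2$ with density $|f(\zeta)-f(\eta)|^2/|\zeta-\eta|^2$. Its total mass is $2\pi \E_0(f)$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:averages}
|f_A - f_B|^2 \le \frac{\diam(A \cup B)^2}{|A| \, |B|} \cdot \mu_f(A \times B).
\end{equation}
Fix $I \in \mathcal I_{n+1}$ and write $G_I = I \times (I^* \setminus I)$.

Case I. If $\ell_{n+1} \ge \ell_n/10$, then (\ref{eq:averages}) gives
$$
|f_{I^*} - f_I|^2 \le |f_{I^* \setminus I} - f_I|^2 \lesssim \mu_f(G_I).
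$$

Case II. Otherwise, let $J$ be the middle gap of $I^*$ and $A \subset J$ be the middle third of $I^*$. Let $B \subset J$ consist of the points whose distance to $I$ along the circle lies between $\ell_{n+1}$ and $2\ell_{n+1}$. By (\ref{eq:averages}),
$$
|f_{I^*} - f_A|^2 \lesssim \mu_f(I^* \times A), \qquad |f_B - f_I|^2 \lesssim \mu_f(G_I).
$$
We compare $f_A$ and $f_B$ in the coordinate $s_J$. Its derivative is comparable to $1/\ell_n$ on $A$ and to $1/\ell_{n+1}$ on $B$. Thus $s_J$ carries the normalized length measures on $A$ and $B$ to probability densities $p, q \lesssim 1$, supported where $|s| \lesssim L_n$. We have $|\hat p - \hat q| \lesssim \min(1, L_n|\omega|)$ and $\|p - q\|_{L^2} \lesssim 1$. Splitting the integral at $|\omega| = 1/L_n$ and $|\omega| = 1$ shows that
$$
\int_\R \frac{|\hat p(\omega) - \hat q(\omega)|^2}{|\omega|} \, d\omega \lesssim \log(2+L_n).
$$
By Plancherel's theorem and (\ref{eq:fourier}), $|f_A - f_B|^2 \lesssim \log(2+L_n) \, \E_J(f)$.

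To finish, we sum over $I$. The sets $G_I$ are pairwise disjoint. The sets $A$ which come from different parents lie in different gaps, and each parent is used twice. Hence the total is $\lesssim \E(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cantor-thm}: Hyperbolic case]
Assume (\ref{eq:cantor}), so that $\sum 2^{-n} \log(2+L_n) < \infty$. Let $I_0$ be the initial arc. An admissible function $f$ vanishes on all arcs of a sufficiently high generation. By telescoping,
$$
f_{I_0} = \sum_{n=0}^\infty 2^{-n-1} \sum_{I \in \mathcal I_{n+1}} (f_{I^*} - f_I).
$$
The Cauchy--Schwarz inequality and Lemma \ref{tree} give
$$
|f_{I_0}|^2 \lesssim \E(f) \sum_{n=0}^\infty 2^{-n} \log(2+L_n).
$$
On the other hand, $|1 - f_{I_0}|^2 \lesssim \E_0(f)/\ell_0$ by (\ref{eq:averages}). Therefore, $\E(f)$ is bounded away from zero.
\end{proof}

\section{An extension lemma}

In this section, we show that a function on the disk can be extended to the half-planes at almost no cost, provided we are free to subdivide the gaps.

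Let $f : \overline{\D} \to [0,1]$ be Lipschitz, with Euclidean Lipschitz constant $\Lambda$. Define $f^*$ on $M_E$ by
$$
f^* = f \quad \text{on } C_E, \qquad f^*(s,y) = f \Bigl( \gamma_J \Bigl( \frac{s}{1+y} \Bigr) \Bigr) \quad \text{on } H_J.
$$
In terms of $t = s/(1+y)$, the bound (\ref{eq:speed}) gives
$$
|\nabla f^*|^2 \le \Lambda^2 |J|^2 \, \frac{(1+t^2) \, e^{-2|t|}}{(1+y)^2}.
$$
Since $ds = (1+y)\,dt$ and $1 + y \le \rho$, integration yields
\begin{equation}
\label{eq:inner-cost}
D \bigl( f^*; H_J \cap \{\log \rho \le V\} \bigr) \lesssim \Lambda^2 |J|^2 \, V.
\end{equation}

For $\lambda \ge 1$, we introduce the compactly supported cutoff function
$$
\chi_\lambda = \begin{cases} 1, & \log \rho \le e^\lambda, \\ 2 - \lambda^{-1} \log\log \rho, & e^\lambda \le \log \rho \le e^{2\lambda}, \\ 0, & \log \rho \ge e^{2\lambda}. \end{cases}
$$
It takes the value $t \in [0,1]$ where $\log \rho = V_\lambda(t) := e^{\lambda(2-t)}$, and $|\nabla \chi_\lambda| \le 2/(\lambda \rho \log \rho)$. Summing over the shells $e^j \le \rho < e^{j+1}$ and using (\ref{eq:face-area}), we get
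\begin{equation}
\label{eq:outer-cost}
D \bigl( \chi_\lambda; H_J \cap \{\log \rho \ge V\} \bigr) \lesssim \frac{1}{\lambda^2 V}, \qquad V \ge e^\lambda.
\end{equation}
For a finite set $P \subset E$, the ideal polygon $C_P$ has area less than $\pi \cdot \# P$, so
\begin{equation}
\label{eq:cusp-cost}
D(\chi_\lambda; C_P) \lesssim \#P \cdot \exp(-2e^\lambda).
\end{equation}
Note that the restrictions of $f^*$ and $\chi_\lambda$ to $H_J$ depend on $J$, but not on the rest of $E$. Likewise, their restrictions to $C_P$ do not depend on $E$.

\begin{lemma}
\label{extension}
Let $I \subset \T$ be a closed arc and $P_0 \subset I$ be a finite set which includes the endpoints. For all sufficiently large $\lambda$, there is a set $P$ with $P_0 \subset P \subset I$ and $\# P \le 7 \lambda e^{2\lambda}$, such that
$$
\sum_{J} D \bigl( \min(f^*, \chi_\lambda); H_J \bigr) \lesssim \frac{1+\Lambda^2}{\lambda}.
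$$
The sum is over the components $J$ of $I \setminus P$.
\end{lemma}

\begin{proof}
We place the points with density $\lambda V_\lambda(f)$. When $\lambda$ is large, each component of $I \setminus P_0$ has mass at least 1 for this density, and can be cut into arcs $J$ with
$$
1 \le \int_J \lambda V_\lambda(f(\zeta)) \, |d\zeta| \le 2.
$$
Let $P$ be the set of their endpoints. The total mass is at most $2\pi \lambda e^{2\lambda}$, which gives the bound on $\# P$.

Fix one of these arcs $J$. Let $V_-$ and $V_+$ be the infimum and the supremum of $V_\lambda(f)$ on $J \cup \gamma_J$. We have $|J| \le 2 e^{-\lambda}/\lambda$, and $\diam (J \cup \gamma_J) \le 3|J|$ by (\ref{eq:speed}). Hence the oscillation of $\lambda f$ on $J \cup \gamma_J$ is at most $6\Lambda e^{-\lambda}$, which is less than 1 for large $\lambda$. This shows that
$$
V_- \asymp V_+ \asymp \frac{1}{\lambda |J|}.
$$
The values of $f^*$ on $H_J$ are values of $f$ on $\gamma_J$. Therefore, $\min(f^*, \chi_\lambda)$ equals $f^*$ where $\log \rho \le V_-$, and equals $\chi_\lambda$ where $\log \rho \ge V_+$. By (\ref{eq:inner-cost}) and (\ref{eq:outer-cost}), its Dirichlet integral over $H_J$ is
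$$
\lesssim \, \Lambda^2 |J|^2 V_+ + \frac{1}{\lambda^2 V_-} \, \lesssim \, \frac{(1+\Lambda^2) \, |J|}{\lambda}.
$$
The lemma follows since the lengths $|J|$ add up to at most $2\pi$.
\end{proof}

\section{Parabolic supersets}

\begin{proof}[Proof of Theorem \ref{parabolic-thm}: Zero capacity]
By Lemma \ref{covering}, we may assume that $F$ is infinite. Then $K = F'$ is non-empty and has logarithmic capacity zero. In particular, it is totally disconnected.

\medskip

{\em Step 0.} We will construct open sets $U_n \supset K$ and finite sets $P_n \subset \T \setminus U_n$ with the following properties:
\begin{itemize}
\item $U_n$ is a finite union of open arcs with disjoint closures. Each of these arcs meets $K$ and has length less than $2^{-n}$.
\item $P_n$ contains $\partial U_n$ and $F \setminus U_n$.
\item $\overline{U_{n+1}} \subset U_n$ and $P_{n+1} \setminus U_n = P_n$.
\end{itemize}
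Let $W_n$ be the union of the sets $\Pi_U \cup U$ over the components $U$ of $U_n$. It is a neighbourhood of $K$ in $\overline{\D}$. We start with any $U_0$ as above and $P_0 = \partial U_0 \cup (F \setminus U_0)$. We also fix a component $J_0$ of $\T \setminus (U_0 \cup P_0)$ and a closed disk $A \subset H_{J_0}$.

\medskip

{\em Step 1.} Suppose that $U_n$ and $P_n$ have been chosen. As $K$ has capacity zero, there is a Lipschitz function $f_n : \overline{\D} \to [0,1]$ which vanishes near $K$, equals 1 outside $W_n$, and has $D(f_n; \D) < 2^{-n}$. Choose $U_{n+1}$ so small that $f_n = 0$ on $W_{n+1}$.

The set $\overline{U_n} \setminus U_{n+1}$ consists of finitely many closed arcs, each of which meets $F$ in a finite set. We apply Lemma \ref{extension} to $f_n$ on each of these arcs, with a common large parameter $\lambda$, prescribing the endpoints and the points of $F$. Adding the resulting points to $P_n$ defines $P_{n+1}$.

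Set $w_n = \min(f_n^*, \chi_\lambda)$. We take $\lambda$ so large that $\chi_\lambda = 1$ on $A$, and each of the following quantities is less than $2^{-n}$:
\begin{enumerate}
\item[a.] the sum of $D(w_n; H_J)$ over the components $J$ of $U_n \setminus (U_{n+1} \cup P_{n+1})$;
\item[b.] the sum of $D(\chi_\lambda; H_J)$ over the components $J$ of $\T \setminus (U_n \cup P_n)$;
\item[c.] the integral $D(\chi_\lambda; C_{P_{n+1}})$.
\end{enumerate}
For (a), this is Lemma \ref{extension}. For (b), it follows from (\ref{eq:outer-cost}), as the number of terms does not depend on $\lambda$. For (c), it follows from (\ref{eq:cusp-cost}), since $\# P_{n+1} = O(\lambda e^{2\lambda})$.

\medskip

{\em Step 2.} Let $E = K \cup \bigcup_n P_n$. Since $\bigcap U_n = K$ and $E \setminus U_n = P_n$, this is a closed set with $E \supset F$ and $E' = K$.

We estimate the Dirichlet integral of $w_n$ on $M_E$. A gap $J$ of $E$ is either one of the arcs in (a) or (b), or lies in $U_{n+1}$. In the last case, $f_n = 0$ on $\gamma_J$, so $w_n = 0$ on $H_J$. For the arcs in (b), $f_n = 1$ on $\gamma_J$, so $w_n = \chi_\lambda$ on $H_J$. Finally, $w_n$ vanishes on $C_E \cap W_{n+1}$, while $C_E \setminus W_{n+1} \subset C_{P_{n+1}}$. Hence
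$$
D(w_n; C_E) \le D(f_n; \D) + D(\chi_\lambda; C_{P_{n+1}}).
$$
Altogether, $D(w_n) < 4 \cdot 2^{-n}$. As $w_n$ has compact support and equals 1 on $A$, Lemma \ref{type-test}(b) shows that $E$ is parabolic.
\end{proof}

\section{Hyperbolic supersets}

To prove that a surface is hyperbolic, we will construct a circle-valued function of finite Dirichlet integral which winds once around infinity.

\begin{proof}[Proof of Theorem \ref{hyperbolic-thm}]
If $F = \T$, there is nothing to prove. Otherwise, choose a closed arc $[c_0, \xi]$ with $\xi \in F'$ and $[c_0, \xi) \cap F' = \emptyset$. Divide $[c_0,\xi)$ into closed arcs $I_k = [c_k, c_{k+1}]$, where $c_k \to \xi$ monotonically. Each $I_k$ meets $F$ in a finite set. We will only add points to these arcs. We call the components of $\T \setminus (F \cup [c_0, \xi])$ the {\em outer gaps}. Since $c_0 \notin F'$, it is an endpoint of an outer gap $J_0$.

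\medskip

{\em Step 1.} Choose small Euclidean disks $O_k$ centered at $c_k$, with disjoint closures and radii tending to 0. For $k \ge 1$, we require that $O_k \cap \D \subset \Pi_{(c_0,\xi)}$. We require that $\overline{O_0}$ avoids the other endpoint of $J_0$, as well as $\gamma_J$ for every outer gap $J \ne J_0$.

Points have capacity zero, so there are $\psi_k \in C_c^\infty(O_k)$ with $0 \le \psi_k \le 1$, $\psi_k = 1$ near $c_k$ and $D(\psi_k) < 2^{-k}$. The function $g = 1 - \sum_k \psi_k$ has finite Dirichlet integral on $\D$ and vanishes near each $c_k$. It equals 1 on $\gamma_J$ for each outer gap $J \ne J_0$. On $\gamma_{J_0}$, it equals 0 near one end and 1 near the other.

\medskip

{\em Step 2.} Let $\Gamma_k$ be the geodesic joining $c_k$ and $c_{k+1}$. Only finitely many $O_j$ meet the closed region between $\Gamma_k$ and $I_k$, so on this region, $g$ agrees with a Lipschitz function on $\overline{\D}$. We apply Lemma \ref{extension} to this function on $I_k$, with a large parameter $\lambda_k$, prescribing the endpoints and the points of $F$. This produces a finite set $P_k \subset I_k$.

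Let $\Omega_k$ be the union of the polygon $C_{P_k}$ and the half-planes $H_J$ over the components $J$ of $I_k \setminus P_k$. Set
$$
\theta_k = \min(g^*, \chi_{\lambda_k}) \qquad \text{on } \Omega_k.
$$
By Lemma \ref{extension} and (\ref{eq:cusp-cost}), we can choose $\lambda_k$ so that
$$
D(\theta_k; \Omega_k) \le D(g; C_{P_k}) + 2^{-k}.
$$
Since $g$ vanishes outside a compact part of $\Gamma_k$, we can also arrange that $\theta_k = g$ on $\Gamma_k$.

\medskip

{\em Step 3.} The set $E = F \cup \bigcup_k P_k$ is closed and has $E' = F'$. The regions $\Omega_k \subset M_E$ are disjoint and locally finite, and $\Omega_k$ is bounded by $\Gamma_k$. Let $\Omega$ be the complement in $M_E$ of the interior of $H_{J_0}$. Define $\theta : \Omega \to [0,1]$ to be $\theta_k$ on $\Omega_k$, to be $g$ on the rest of $C_E$, and to be 1 on $H_J$ for the outer gaps $J \ne J_0$. By the previous steps, $\theta$ is locally Lipschitz and $D(\theta; \Omega) < \infty$.

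Outside a compact arc $\alpha \subset \gamma_{J_0}$, the function $\theta$ equals 0 on one end of $\gamma_{J_0}$ and 1 on the other. Hence
$$
\Theta = \begin{cases} e^{2\pi i \theta} & \text{on } \Omega, \\ 1 & \text{on } M_E \setminus \Omega, \end{cases}
$$
is a locally Lipschitz map $M_E \setminus \alpha \to \T$ of finite Dirichlet integral. Consider a simple loop around $\alpha$ which crosses $\gamma_{J_0}$ twice. On its part in $H_{J_0}$, the map $\Theta$ is constant. Along its part in $\Omega$, the function $\theta$ passes from 0 to 1. Thus $\Theta$ has degree $\pm 1$ on this loop.

Suppose that $M_E$ were conformally equivalent to $\C$. Then $\Theta$ would have degree $\pm 1$ on every large circle $\{|z| = R\}$, and the Cauchy--Schwarz inequality would give
$$
\int_{|z|=R} |\nabla \Theta|^2 \, |dz| \ge \frac{2\pi}{R}.
$$
Integrating in $R$ contradicts the finiteness of the Dirichlet integral. Therefore, $E$ is hyperbolic.

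For the last assertion of the theorem, let $F$ consist of $\xi$ and a monotone sequence in $[c_0,\xi)$ which converges to $\xi$. Then $E$ has the same form.
\end{proof}

\appendix

\section{Lipschitz data}
\label{sec:lipschitz}

In this appendix, we prove Lemma \ref{field}. We use support functions in the Klein model, as in the work of Bonsante and Seppi \cite{BS}. For $k \in \D$, put
$$
\beta(k) = \sqrt{1-|k|^2}, \qquad N(k) = \frac{(k,1)}{\beta(k)} \in \Hy.
$$
In the coordinate $k$, the hyperbolic metric $g$ has radial and tangential eigenvalues $\beta^{-4}$ and $\beta^{-2}$. A direct computation shows that $\operatorname{Hess} \beta = -\beta g$, where $\operatorname{Hess}$ denotes the Euclidean Hessian.

\begin{proof}[Proof of Lemma \ref{field}]
{\em Step 1.} We extend $\varphi$ to a function $\Phi \in C(\overline{\D}) \cap C^\infty(\D)$ which satisfies
\begin{equation}
\label{eq:hessian}
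-A \beta g \le \operatorname{Hess} \Phi \le A \beta g
\end{equation}
for some constant $A$. First extend $\varphi$ to a Lipschitz function on $\T$. Let $G(\vartheta, h)$ be its convolution with a smooth bump function at scale $h$. The first derivatives of $G$ are bounded and its second derivatives are $O(1/h)$. Near the unit circle, set
$$
\Phi(re^{i\vartheta}) = G(\vartheta, h), \qquad h = \sqrt{1-r} \asymp \beta,
$$
and cut it off smoothly near the origin. By the chain rule, in the orthonormal polar frame, the radial, mixed and tangential entries of $\operatorname{Hess} \Phi$ are $O(h^{-3})$, $O(h^{-2})$ and $O(h^{-1})$. This gives (\ref{eq:hessian}).

\medskip

{\em Step 2.} Define $X = (\nabla \Phi, \, k \cdot \nabla \Phi - \Phi)$. Then $\ip{X}{\hat\xi}$ is the value at $\xi$ of the affine function tangent to $\Phi$ at $k$. The same formula, applied to $-\beta$ in place of $\Phi$, produces $N$. By (\ref{eq:hessian}), $\Phi - A\beta$ is convex and $\Phi + A\beta$ is concave. Both functions equal $\varphi$ on $\T$, so
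$$
\ip{X + AN}{\hat\xi} \le \varphi(\xi) \le \ip{X - AN}{\hat\xi},
$$
which is (\ref{eq:field}).

\medskip

{\em Step 3.} For $Z \in \R^2$, we have $dX(Z) = (v, k \cdot v)$ with $v = (\operatorname{Hess} \Phi) Z$. This vector is orthogonal to $N$. Since $dN(Z')$ differs from $(Z',0)/\beta$ by a multiple of $N$,
$$
\ip{dX(Z)}{dN(Z')} = \beta^{-1} \operatorname{Hess} \Phi \, (Z, Z').
$$
By (\ref{eq:hessian}), $dX$ defines a symmetric endomorphism of $N^\perp$ of norm at most $A$.
\end{proof}

\end{document}
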